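\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\En}{\mathcal{E}}
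\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{The sharp combinatorial Li--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornelissen, Kato and Kool bounded the stable gonality of a graph $G$ from below in terms of its order $|G|$, its maximal degree $\Delta$ and its spectral gap $\lambda$. We find the sharp form of their inequality: the gonality is at least $|G|/M_\Delta(\lambda)$, where $M_\Delta(\lambda)$ is the volume of an explicit ball in the $\Delta$-regular tree. The result extends to divisorial gonality, to vertex weights and to all higher eigenvalues.

For weighted graphs, equality holds infinitely often for every $\Delta\geq 3$ and every $\lambda$ up to the Alon--Boppana threshold. For unweighted graphs, we determine the values of $\lambda$ in this range at which equality occurs; they accumulate at zero. For example, a cubic Ramanujan graph on $n$ vertices has gonality at least $n/14$, and infinitely many have exactly this gonality.

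As an application, we obtain a linear lower bound on the gonality of Drinfeld modular curves that is non-trivial over every global function field, and asymptotically optimal over $\F_q(T)$ as $q$ grows.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A compact Riemann surface $X$ with a conformal metric satisfies $\lambda_X\vol(X)\leq 8\pi\gon(X)$, where $\lambda_X$ is the first positive Laplace eigenvalue and $\gon(X)$ is the least degree of a non-constant holomorphic map to $\PP^1$ \cite{YY}, \cite{LY}. The constant $8\pi$ is that of the round sphere. Cornelissen, Kato and Kool \cite{CKK} proved a counterpart for a connected graph $G$ with $|G|$ vertices, maximal degree $\Delta$ and first positive Laplace eigenvalue $\lambda_G$:
\begin{equation}\label{ckk}
\sgon(G)\geq\frac{\lambda_G}{\lambda_G+4(\Delta+1)}\,|G|.
\end{equation}
Here the \emph{stable gonality} $\sgon(G)$ is the least degree of a finite harmonic morphism from a refinement of $G$ to a tree. It bounds from below the gonality of any curve with reduction graph $G$. They remarked that they knew no interesting case in which \eqref{ckk} is sharp. In this paper we identify the graphs that play the role of the round sphere, and prove the corresponding inequality.

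\medskip

Several results have appeared since \cite{CKK}. Amini and Kool \cite{AK} proved an inequality of the same kind for the divisorial gonality of metric graphs, and Dutta and Jensen \cite{DJ} obtained one for finite graphs with a better constant than \eqref{ckk}. Van Dobben de Bruyn and Gijswijt \cite{DG} showed that both stable and divisorial gonality are at least the treewidth $\tw(G)$, so spectral bounds on treewidth, which go back to \cite{CS}, apply as well. The strongest earlier bound in terms of $\lambda_G$, $\Delta$ and $|G|$ that we know arises in this way. It is due to Gima, Hanaka, Noro, Ono and Otachi \cite{GHNOO}:
\begin{equation}\label{gima}
\sgon(G)\geq\tw(G)\geq\frac{\lambda_G}{\lambda_G+\Delta}\,|G|-1.
\end{equation}

To state our result, fix an integer $\Delta\geq3$ and a real number $\lambda>0$, put $b=\Delta-1$, and solve the radial eigenvalue equation on the $\Delta$-regular tree:
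\begin{equation}\label{rec}
u_0=0,\qquad u_1=1,\qquad b\,u_{j+1}=(\Delta-\lambda)u_j-u_{j-1}.
\end{equation}
Let $r\geq1$ be the first index with $u_{r+1}\leq u_r$, and set
\begin{equation}\label{defM}
c=\frac{\lambda u_r}{u_r-u_{r-1}},\qquad
M_\Delta(\lambda)=1+\Delta\sum_{j=1}^{r-1}b^{j-1}+\frac{\Delta b^{r-1}}{c}.
\end{equation}
We will see that $r$ exists and that $c\geq1$. Thus $M_\Delta(\lambda)$ counts the vertices in a ball of radius $r$, the outermost ones having weight $1/c$.

A \emph{weight} on $G$ is a function $\mu\colon\V(G)\to(0,1]$. We write $\mu(G)$ for its total mass, and $0=\lambda_0<\lambda_1\leq\dots$ for the eigenvalues of $\mu^{-1}L$, where $L$ is the Laplacian. The \emph{unweighted} case is $\mu=1$. Let $\gamma(G)$ be the least divisorial gonality of a metric graph with underlying graph $G$.

\begin{introtheorem}[= Theorem \ref{main}]\label{A}
Let $(G,\mu)$ be a connected weighted graph with all degrees at most $\Delta$, where $\Delta\geq3$. If $1\leq k<|G|$ and $0<\lambda\leq\lambda_k(G,\mu)$, then
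\[
\sgon(G)\geq\gamma(G)\geq\frac{\mu(G)}{k\,M_\Delta(\lambda)}.
\]
In particular, $\sgon(G)\geq |G|/M_\Delta(\lambda_G)$.
\end{introtheorem}

For $\lambda\geq1$ one has $M_\Delta(\lambda)=1+\Delta/\lambda$. In that range the last inequality removes the term $-1$ from \eqref{gima}, which cannot be done for treewidth (Example \ref{triangle}). For $\lambda<1$, and hence for all large graphs of maximal degree $3$ or $4$, it has a strictly larger coefficient of $|G|$ than \eqref{gima}. As $\lambda\to0$,
\[
M_\Delta(\lambda)=\frac{\Delta(\Delta-2)}{\Delta-1}\cdot\frac1\lambda+O\Bigl(\log\frac1\lambda\Bigr).
\]
For cubic graphs, the gain thus tends to a factor $2$ over \eqref{gima} and a factor $32/3$ over \eqref{ckk}.

By the Alon--Boppana theorem \cite{Nilli}, an infinite family of graphs of degree at most $\Delta$ can satisfy $\lambda_G\geq\lambda$ only if $\lambda\leq\Delta-2\sqrt{\Delta-1}$. Our second result shows that Theorem \ref{A} is optimal on this whole interval.

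\begin{introtheorem}[= Theorem \ref{sharp}]\label{B}
Let $\Delta\geq3$ and $0<\lambda\leq\Delta-2\sqrt{\Delta-1}$.
\begin{enumerate}
\item[\textup{(i)}] For every $k\geq1$, infinitely many weighted $\Delta$-regular graphs satisfy $\lambda_k(G,\mu)=\lambda$ and $\sgon(G)=\mu(G)/(kM_\Delta(\lambda))$.
\item[\textup{(ii)}] There is an unweighted graph of degree at most $\Delta$ with $\lambda_G=\lambda$ and $\sgon(G)=|G|/M_\Delta(\lambda)$ if and only if $c\in\{1,\dots,\Delta\}$. In that case there are infinitely many that are simple and $\Delta$-regular.
\item[\textup{(iii)}] If $\lambda<1$, then whatever the value of $c$, infinitely many unweighted $\Delta$-regular graphs satisfy $\lambda_G\geq\lambda$ and $|G|/\sgon(G)>M_\Delta(\lambda)-4\Delta$.
\end{enumerate}
\end{introtheorem}

The values of $\lambda$ in (ii) accumulate at $0$. At the remaining values, we do not determine the exact supremum of $|G|/\sgon(G)$ over unweighted graphs. For $\Delta=3$ and $\Delta=4$, the endpoint of the interval happens to satisfy the condition in (ii), with the following consequence.

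\begin{introcorollary}[= Corollary \ref{ram}]\label{C}
A cubic Ramanujan graph has $\sgon(G)\geq|G|/14$, and a $4$-regular Ramanujan graph has $\sgon(G)\geq|G|/8$. In both cases, equality holds for infinitely many simple bipartite Ramanujan graphs.
\end{introcorollary}

For cubic Ramanujan graphs, the coefficient $1/14\approx0.0714$ replaces $0.0106$ from \eqref{ckk}, $0.0486$ from \cite{DJ} and $0.0541$ from \eqref{gima}.

\medskip

Finally, we return to the application for which \eqref{ckk} was devised. Let $K$ be a global function field with constant field $\F_q$ and zeta function $\zeta_K$. Let $\infty$ be a place of degree $\delta$, let $A$ be the ring of functions with no pole away from $\infty$, and let $Y$ be a projective $A$-module of rank two. For a congruence subgroup $\Gamma$ of $\GL(Y)$, write $X_\Gamma$ for the Drinfeld modular curve and $\iota(\Gamma)=[\GL(Y):\F_q^*\Gamma]$ for the index modulo scalars.

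\begin{introtheorem}[= Theorem \ref{drin}]\label{D}
With $M=M_{q^\delta+1}(q^\delta+1-2q^{\delta/2})$, we have
\[
\gon_{\overline K}(X_\Gamma)\geq\frac{2\zeta_K(-1)}{M}\,\iota(\Gamma)\geq\frac{2}{(q^\delta-1)M}\,\bigl(g(X_\Gamma)-1\bigr).
\]
\end{introtheorem}

The corresponding constant in \cite{CKK} is positive only for $q^\delta>4$, and for $A=\F_q[T]$ it is asymptotic to $1/(5q^3)$. For this ring, our coefficient of $\iota(\Gamma)$ is $1/21$, $1/64$ and $1/135$ when $q=2,3,4$. It is asymptotic to $1/q^3$, which is best possible.

\medskip

The proof of Theorem \ref{A} does not use balanced cuts. We first show that a linear system of degree $d$ and positive rank provides $kd$ points at which a Dirichlet condition raises the bottom of the spectrum to at least $\lambda_k$. This rests on a piercing theorem whose case $k=1$ is the bramble bound of Amini and Kool \cite[\S2]{AK}, itself based on work of van Dobben de Bruyn (see \cite{DG}). We then show that each of these points accounts for mass at most $M_\Delta(\lambda)$. The points need not be vertices, and a convexity argument shows that nothing is gained by placing them inside edges.

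Test functions that depend on the distance to a set are a familiar tool: see Nilli \cite{Nilli}, Bezrukov et al.\ \cite{BEMPT} for bisection width, and Kolokolnikov \cite{Kol} for trees, where the constant $\Delta(\Delta-2)/(\Delta-1)$ already appears. Formula \eqref{defM} has the same shape as the spectral Moore bound of \cite{CKNV}, which bounds $|G|$ itself on the other side of the Alon--Boppana threshold. The examples in Theorem \ref{B} use the Ramanujan coverings of Marcus, Spielman and Srivastava \cite{MSS} and of Hall, Puder and Sawin \cite{HPS}.

\section{Weighted graphs and their gonality}

\begin{se}
Unless stated otherwise, graphs are finite and connected, and may have loops and multiple edges. Let $\Sigma_G$ be the metric graph obtained by giving each edge of $G$ length one. Functions on metric graphs are always continuous and piecewise linear, and a function on $\V(G)$ is extended linearly over the edges. Given a weight $\mu$ and a number $\lambda>0$, put
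\[
\En(f)=\int_{\Sigma_G}(f')^2,\qquad Q(f)=\En(f)-\lambda\sum_{v\in\V(G)}\mu(v)f(v)^2 .
\]
If $f$ is linear on edges, then $\En(f)=\sum_v f(v)\,Lf(v)$, where $Lf(v)$ is the sum of $f(v)-f(w)$ over the edges $vw$ at $v$. Replacing an arbitrary $f$ by the linear extension of its values on $\V(G)$ does not increase $Q$. By the min-max principle, therefore,
\begin{equation}\label{index}
\lambda\leq\lambda_k(G,\mu)\iff Q\text{ has no negative definite subspace of dimension }k+1.
\end{equation}
\end{se}

\begin{se}
We use the terminology of \cite{CKK}. A \emph{refinement} of a graph arises by repeatedly subdividing edges and attaching leaves. A \emph{finite harmonic morphism} $\varphi\colon G'\to T$ of loopless graphs sends vertices to vertices and edges to edges, preserving incidence, and comes with a positive integer \emph{index} for each edge of $G'$. It is required that, for each vertex $v$, the indices of the edges at $v$ above an edge $e$ at $\varphi(v)$ have a sum $m_\varphi(v)$ that does not depend on $e$. The \emph{degree} of $\varphi$ is the sum of the indices above any one edge.
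\end{se}

\begin{se}\label{gamma}
A \emph{rational function} on a metric graph is a function $f$ with integer slopes. The coefficient of its divisor $\dv f$ at a point is the sum of the outgoing slopes there. For a divisor $D$, put $R(D)=\{f: D+\dv f\geq0\}$. We say that $D$ has \emph{positive rank} if every point lies in the support of $D+\dv f$ for some $f\in R(D)$. Then $\gamma(G)$ is the least degree of a divisor of positive rank, minimized over all choices of positive edge lengths on $G$.

Attaching a tree does not change $\gamma$, because each point of the tree is linearly equivalent to the point of attachment, and retracting the tree preserves linear equivalence. So $\gamma$ is invariant under refinement. It follows that
\[
\gamma(G)\leq\sgon(G).
\]
Indeed, let $\varphi\colon G'\to T$ be a finite harmonic morphism from a refinement to a tree. Give the edges of $T$ length $1$, and each edge of $G'$ of index $m$ length $1/m$. The fibers of $\varphi$, counted with multiplicity, are then linearly equivalent effective divisors of degree $\deg\varphi$ whose supports cover $G'$.

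By Baker's specialization lemma \cite[Cor.\ 3.2]{Baker}, the geometric gonality of a curve over a complete discretely valued field is at least $\gamma(G)$, where $G$ is the dual graph of a semistable model.
\end{se}

We record a standard positivity criterion.

\begin{lemma}\label{ground}
Let $h\geq0$ be a function on $\V(G)$ with zero set $S$, and suppose that $Lh\geq\lambda\mu h$ outside $S$. Then $Q(f)\geq0$ for every $f$ that vanishes on $S$.
\end{lemma}

\begin{proof}
We may assume that $f$ is linear on edges, and write $f=hg$ on $\V(G)$. For each edge $vw$,
\[
(f(v)-f(w))^2-(h(v)-h(w))\bigl(h(v)g(v)^2-h(w)g(w)^2\bigr)=h(v)h(w)(g(v)-g(w))^2\geq0 .
\]
Summing over the edges gives $\En(f)\geq\sum_v h(v)g(v)^2Lh(v)\geq\lambda\sum_v\mu(v)f(v)^2$.
\end{proof}

\section{The function $M_\Delta$}

\begin{se}\label{profile}
Fix $\Delta\geq3$ and $\lambda>0$. The recursion \eqref{rec} says that
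\[
(u_j-u_{j-1})-b(u_{j+1}-u_j)=\lambda u_j .
\]
If $(u_j)$ were strictly increasing, its increments would all be at least $\lambda$, and yet would shrink by a factor of at least $b\geq2$ at each step. Hence $r$ exists. Taking $j=r$ gives $0<u_r-u_{r-1}\leq\lambda u_r$, so $c\geq1$.

Put $x_j=u_j/u_r$ for $0\leq j\leq r$ and $x_j=1$ for $j>r$, and let $\sigma_j=x_j-x_{j-1}$. Then
\begin{equation}\label{sig}
\sigma_j-b\sigma_{j+1}=\lambda x_j\quad(1\leq j<r),\qquad\sigma_r=\lambda/c,\qquad\sigma_j=0\quad(j>r).
\end{equation}
In particular $0\leq\sigma_{j+1}\leq\sigma_j/b$ for all $j\geq 1$, and
\begin{equation}\label{flux}
\sigma_j=\lambda\Bigl(\sum_{i=j}^{r-1}b^{i-j}x_i+\frac{b^{r-j}}c\Bigr)\qquad(1\leq j\leq r).
\end{equation}
We keep this notation through Section \ref{discussion}, and abbreviate $M=M_\Delta(\lambda)$.
\end{se}

\begin{lemma}\label{Mprop}
If $\lambda\geq1$, then $r=1$, $c=\lambda$ and $M=1+\Delta/\lambda$. If $\lambda<1$, then $\sigma_1>\lambda$, $2\leq r\leq2+\log_b(1/\lambda)$ and $M<1+\Delta/\lambda$. In all cases,
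\[
0\leq M-\frac{\Delta(\Delta-2)}{(\Delta-1)\lambda}\leq3r .
\]
\end{lemma}

\begin{proof}
Since $u_2=(\Delta-\lambda)/b$, we have $r=1$ exactly when $\lambda\geq1$, and the first assertion follows. If $\lambda<1$, then $\sigma_{r-1}=b\sigma_r+\lambda(1-\sigma_r)>\lambda$, whence $1\geq\sigma_1>b^{r-2}\lambda$. Moreover $x_1<1$ and $x_i\geq x_1$ for $i\geq1$, so \eqref{flux} gives $x_1=\sigma_1>\lambda x_1(M-1)/\Delta$. This proves the second assertion.

For the last one, \eqref{flux} with $j=1$ gives
\[
M=1+\frac{\Delta\sigma_1}\lambda+\Delta\sum_{j=1}^{r-1}b^{j-1}(1-x_j),
\]
and here $0\leq1-x_j=\sum_{i\geq1}\sigma_{i+j}\leq b^{-j}$. Adding the equations \eqref{sig} gives $0\leq 1-b(1-\sigma_1)\leq\lambda r$, that is, $0\leq\sigma_1-(b-1)/b\leq\lambda r/b$. So the difference to be estimated lies between $0$ and $1+(2r-1)\Delta/b\leq3r$.
\end{proof}

\begin{example}\label{values}
For $\Delta=3$ and $\lambda=3-2\sqrt2$, the sequence $(u_j)$ begins $0,1,\sqrt2,3/2,\sqrt2$. Thus $r=3$, $c=3$ and $M=1+3+6+12/3=14$. For $\Delta=4$ and $\lambda=4-2\sqrt3$, it begins $0,1,2/\sqrt3,1$. Thus $r=2$, $c=4$ and $M=1+4+12/4=8$.
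\end{example}

\section{From linear systems to Dirichlet conditions}

If a family of subtrees of a tree has no $k+1$ disjoint members, then some $k$ points meet all of them. We extend this to arbitrary metric graphs, with divisors from a linear system in place of points.

\begin{proposition}\label{pierce}
Let $\Sigma$ be a compact connected metric graph that carries a divisor of degree $d$ and positive rank. Let $\mathcal F$ be a family of non-empty closed connected subsets of $\Sigma$, no $k+1$ of which are pairwise disjoint. Then some set of at most $kd$ points meets every member of $\mathcal F$.
\end{proposition}

\begin{proof}
For $X\in\mathcal F$, the tuples in $\Sigma^{kd}$ with a coordinate in $X$ form a closed set. By compactness, we may therefore assume that $\mathcal F$ is finite.

Let $D$ be an effective divisor of degree $d$ and positive rank. By \cite[\S3]{HMY}, $R(D)$ is closed under maxima and under adding constants, and is generated under these operations by finitely many functions $g_1,\dots,g_n$. Hence for $X\in\mathcal F$ the function
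\[
f_X=\max_i\,\bigl(g_i-\max_Xg_i\bigr)
\]
is the largest element of $R(D)$ that is $\leq0$ on $X$. As $0\in R(D)$, we have $f_X\geq0$ everywhere and $f_X=0$ on $X$. Put $D_X=D+\dv f_X$.

We will use the following observation. Suppose that $E$ and $E+\dv g$ are both effective. At a boundary point of the set where $g$ is maximal, $\dv g$ is negative, so such a point lies in $\supp E$. Likewise, a boundary point of the set where $g$ is minimal lies in $\supp(E+\dv g)$.

\emph{Step 1: $\supp D_X$ meets $X$.} Suppose not. Pick $p\in X$, and $g$ with $D_X+\dv g\geq p$. Then $\dv g$ is positive at $p$, so $g$ is not maximal at $p$. The connected set $X$ avoids the boundary of the set where $g$ is maximal, so it avoids that set altogether. But then $f_X+g-\max_Xg$ is an element of $R(D)$ that is $\leq0$ on $X$ and exceeds $f_X$ somewhere, a contradiction.

\emph{Step 2: if $X\in\mathcal F$ maximizes $\int_\Sigma f_X$, then $\supp D_X$ meets every $X'\in\mathcal F$ that meets $X$.} Suppose that it misses such an $X'$. Then $X'$ meets the zero set of $f_X$ but avoids its boundary, so $f_X=0$ on $X'$. Hence $f_X\leq f_{X'}$, and the choice of $X$ forces $f_X=f_{X'}$. This contradicts Step 1 for $X'$.

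With $X$ as in Step 2, the members of $\mathcal F$ disjoint from $X$ include no $k$ pairwise disjoint sets. The proposition follows by induction on $k$, the family being empty when $k=0$.
\end{proof}

\begin{corollary}\label{dirichlet}
If $0<\lambda\leq\lambda_k(G,\mu)$, then there is a set $S\subset\Sigma_G$ with $|S|\leq k\gamma(G)$ such that $Q(f)\geq0$ for every $f$ that vanishes on $S$.
\end{corollary}

\begin{proof}
Let $\mathcal F$ consist of the closed connected subsets of $\Sigma_G$ that contain the support of some function $f$ with $Q(f)<0$. Functions with disjoint supports are orthogonal for $Q$, so by \eqref{index} no $k+1$ members of $\mathcal F$ are pairwise disjoint. Now $\Sigma_G$ is homeomorphic to a metric graph with a divisor of degree $\gamma(G)$ and positive rank. Proposition \ref{pierce} therefore gives a set $S$ of at most $k\gamma(G)$ points that meets every member of $\mathcal F$.

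Suppose that $f$ vanishes on $S$ and $Q(f)<0$. For small $\varepsilon>0$, the function $\max(|f|-\varepsilon,0)$ still has $Q<0$. Its support has finitely many components, and they avoid $S$. Since $Q$ is additive over these components, one of them belongs to $\mathcal F$, a contradiction.
\end{proof}

\section{The spectral lower bound: proof of Theorem \ref{A}}

\begin{se}
Let $\T$ be the infinite $\Delta$-regular tree, with edges of length one. For a function $g$ on $\Sigma_G$, or a function $g$ on $\T$ with $|g|=1$ outside a compact set, put
\[
J(g)=\En(g)+\lambda\sum_v\bigl(1-g(v)^2\bigr),
\]
where the sum runs over all vertices. For a compactly supported function $h$ on $\T$, put $Q_\T(h)=\En(h)-\lambda\sum_vh(v)^2$.
\end{se}

\begin{lemma}\label{test}
For every point $p\in\T$ there is a function $g_p\colon\T\to[0,1]$, equal to $1$ outside a compact set, with
\[
g_p(p)=0\qquad\text{and}\qquad J(g_p)\leq\lambda M .
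\]
If $p$ is a vertex, one can take $g_p(v)=x_{\dist(p,v)}$. If $p$ is not a vertex and $\lambda\neq b$, one can arrange that the inequality is strict.
\end{lemma}

\begin{proof}
\textbf{The case of a vertex.} Summation by parts and \eqref{sig} give
\[
\En(g_p)=\Delta\sum_{j=1}^rb^{j-1}\sigma_j^2=\Delta\sum_{j=1}^rb^{j-1}x_j(\sigma_j-b\sigma_{j+1})
=\lambda\Delta\Bigl(\sum_{j=1}^{r-1}b^{j-1}x_j^2+\frac{b^{r-1}}c\Bigr).
\]
Adding $\lambda+\lambda\Delta\sum_{j=1}^{r-1}b^{j-1}(1-x_j^2)$ yields $J(g_p)=\lambda M$.

From now on, $p$ lies on an edge $vw$, at distance $t\in(0,1/2]$ from $v$.

\medskip
\noindent\textbf{An interior point, when $\lambda\leq b$.} Removing the open edge $vw$ leaves a side containing $v$ and a side containing $w$. Let $\tilde g_v$ and $\tilde g_w$ be obtained from $g_v$ and $g_w$ by changing the sign at all vertices on the side of $v$, and extending linearly. No edge has endpoints of strictly opposite signs for either function, so $J(\tilde g_v)=J(\tilde g_w)=\lambda M$. Set
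\[
g=(1-t)\tilde g_v+t\tilde g_w,\qquad h=\tilde g_v-\tilde g_w .
\]
Then $g(v)=-tx_1$ and $g(w)=(1-t)x_1$, so $g(p)=0$. We take $g_p=|g|$. Expanding the squares gives
\[
J(g_p)=J(g)=\lambda M-t(1-t)\,Q_\T(h).
\]

It remains to compute $Q_\T(h)$. There are $2b^j$ vertices at distance $j\geq0$ from $\{v,w\}$, and $h=\sigma_{j+1}$ on all of them. Put $\rho_j=\sigma_j-b\sigma_{j+1}-\lambda x_j$. The function $Lh-\lambda h$ equals $(b-1)\sigma_1+\rho_1$ at distance $0$, and $\rho_{j+1}-\rho_j$ at distance $j\geq1$. By \eqref{sig}, $\rho_j=0$ for $1\leq j<r$ and $\rho_r=\sigma_r-\lambda$, while $h=0$ at distance $r$ and beyond. Therefore
\[
\tfrac12Q_\T(h)=(b-1)\sigma_1^2-b^{r-1}\sigma_r(\lambda-\sigma_r).
\]
If $r=1$, this equals $b-\lambda$. If $r\geq2$, it is positive, because $\sigma_1\geq b^{r-1}\sigma_r$ and, by Lemma \ref{Mprop}, $\sigma_1>\lambda$.

\medskip
\noindent\textbf{An interior point, when $\lambda>b$.} Now $\lambda M=\lambda+b+1$. Let $g_p$ take the value $0$ at $p$, the value $\min(bt,1)$ at $v$ and the value $1$ at all other vertices, and interpolate linearly. If $bt\geq1$, then
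\[
J(g_p)=\frac1t+\frac1{1-t}\leq b+2<\lambda M .
\]
If $bt<1$, then using $1/(1-t)\leq1+2t$ and $b\geq2$ we find
\begin{align*}
J(g_p)&=b^2t+\frac1{1-t}+b(1-bt)^2+\lambda(1-b^2t^2)\\
&\leq\lambda+b+1-(b^2-2)t-(\lambda-b)b^2t^2<\lambda M .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{mass}
Let $(G,\mu)$ have all degrees at most $\Delta$. Let $S\subset\Sigma_G$ be a finite set such that $Q(f)\geq0$ whenever $f$ vanishes on $S$. Then $\mu(G)\leq|S|\,M$. If $\mu=1$ and equality holds, then $c\in\{1,\dots,\Delta\}$.
\end{proposition}

\begin{proof}
The set $S$ is non-empty, since $Q(1)<0$. Regard the universal cover of $G$ as a subtree of $\T$, choose a lift $\tilde p$ of each $p\in S$, and define
\[
f(y)=\min\{g_{\tilde p}(\tilde y): p\in S,\ \tilde y\text{ a lift of }y\}\qquad(y\in\Sigma_G).
\]
Locally, $f$ is the minimum of finitely many functions, one for each pair of a point $p$ and a sheet of the cover on which $g_{\tilde p}$ is not identically $1$, together with the constant $1$. So $f$ is continuous and piecewise linear, takes values in $[0,1]$, and vanishes on $S$. At almost every point, $|f'|$ equals the absolute slope of one of these functions. At every vertex, $f$ equals the value of one of them. All terms in $J(g_{\tilde p})$ are non-negative, so $J(f)\leq\sum_pJ(g_{\tilde p})$. Using $\mu\leq1$ and Lemma \ref{test}, we obtain
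\begin{equation}\label{chain}
\lambda\mu(G)\leq\lambda\mu(G)+Q(f)=\En(f)+\lambda\sum_v\mu(v)\bigl(1-f(v)^2\bigr)\leq J(f)\leq\sum_{p\in S}J(g_{\tilde p})\leq\lambda|S|M .
\end{equation}

Suppose now that $\mu=1$ and $|G|=|S|M$. If $\lambda=b$, then $c=b$ and we are done. Otherwise, equality in \eqref{chain} forces $S\subseteq\V(G)$ and $Q(f)=0$, and then $f(v)=x_{\dist(v,S)}$ on vertices. The restriction of $f$ to $\V(G)$ minimizes $Q$ among the functions vanishing on $S$, so $Lf=\lambda f$ outside $S$. By \eqref{defM}, fewer than $|S|M$ vertices lie at distance less than $r$ from $S$. Hence there is a vertex $v$ at distance exactly $r$. Let $m\in\{1,\dots,\Delta\}$ be the number of edges from $v$ to vertices at distance $r-1$. Then $\lambda=Lf(v)=m\sigma_r=m\lambda/c$, so $c=m$.
\end{proof}

\begin{theorem}[= Theorem \ref{A}]\label{main}
Let $(G,\mu)$ have all degrees at most $\Delta$, where $\Delta\geq3$. If $1\leq k<|G|$ and $0<\lambda\leq\lambda_k(G,\mu)$, then $\sgon(G)\geq\gamma(G)\geq\mu(G)/(kM_\Delta(\lambda))$.
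\end{theorem}

\begin{proof}
The first inequality is in \ref{gamma}. For the second, apply Proposition \ref{mass} to the set $S$ from Corollary \ref{dirichlet}.
\end{proof}

\section{Extremal graphs: proof of Theorem \ref{B}}

Throughout this section, $0<\lambda\leq\Delta-2\sqrt b$. We first explain how a single example produces an infinite family of regular ones, and then construct the examples.

\begin{se}\label{hps}
The \emph{new eigenvalues} of a finite covering $\tilde B\to B$ are the eigenvalues of the adjacency operator of $\tilde B$ on the functions that sum to zero over each fiber. Hall, Puder and Sawin \cite[Thm.\ 1.2]{HPS} proved that a connected loopless graph $B$, possibly with multiple edges, has for every $N$ an $N$-sheeted covering whose new eigenvalues are at most the spectral radius of the universal cover of $B$. The case $N=2$ is from \cite{MSS}. The adjacency operator of $\T$ has norm $2\sqrt b$. So if $B$ has all degrees at most $\Delta$, these new eigenvalues are at most $2\sqrt b$.
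\end{se}

\begin{lemma}\label{cover}
Let $(B,\mu)$ be a loopless weighted graph with degrees $d_v\leq\Delta$ that has a finite harmonic morphism of degree $a$ to a tree. Let $N\geq2$ be such that $N-1$ divides $\Delta-d_v$ for every $v$; for instance, $N=2$. Then for every $d\geq1$ there is a connected $\Delta$-regular graph $G$, with weights pulled back from $B$, such that
\begin{enumerate}
\item[\textup{(a)}] $\mu(G)=Nd\,\mu(B)$ and $\sgon(G)\leq Nda$;
\item[\textup{(b)}] the spectrum of $(G,\mu)$ consists of that of $(B,\mu)$ and of numbers $\geq\Delta-2\sqrt b$.
\end{enumerate}
If $B$ is simple and $\Delta-d_v\in\{0,N-1\}$ for all $v$, then $G$ is simple. If $B$ is already $\Delta$-regular, one can instead take $N=1$ and let $G$ be a covering of $B$.
\end{lemma}

\begin{proof}
Take an $N$-sheeted covering $\tilde B\to B$ as in \ref{hps}, not necessarily connected. Join any two vertices above the same vertex $v$ by $(\Delta-d_v)/(N-1)$ new edges. This gives a loopless $\Delta$-regular graph $G_1$. If $B$ is $\Delta$-regular and $N=1$, put $G_1=B$ instead.

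The operator $\mu^{-1}L$ of $G_1$ preserves the functions that are constant on fibers, where it has the spectrum of $(B,\mu)$. It also preserves their orthogonal complement, which consists of the functions $f$ that sum to zero over each fiber. For such $f$, the edges of $\tilde B$ contribute at least $\sum_y(d_y-2\sqrt b)f(y)^2$ to $\En(f)$, where $d_y$ is the degree in $\tilde B$. The new edges contribute
\[
\frac N{N-1}\sum_y(\Delta-d_y)f(y)^2 .
\]
Thus $\En(f)\geq(\Delta-2\sqrt b)\sum_y\mu(y)f(y)^2$. This proves (b) for $G_1$. In particular, $0$ is a simple eigenvalue, so $G_1$ is connected.

By composition, $\tilde B$ has a finite harmonic morphism $\psi$ of degree $Na$ to a tree, and each new edge $yy'$ satisfies $\psi(y)=\psi(y')$. We extend $\psi$ over these edges one at a time, by the device of \cite[Appendix A]{CKK}. Attach a new leaf to the tree at $\psi(y)$. Subdivide $yy'$, and map its two halves to the new edge of the tree with indices $m_\psi(y)$ and $m_\psi(y')$. At every other vertex $z$ above $\psi(y)$, attach a leaf and map it to the new edge with index $m_\psi(z)$. The result is harmonic of the same degree. So a refinement of $G_1$ maps to a tree with degree $Na$.

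Finally, let $G\to G_1$ be a $d$-sheeted covering as in \ref{hps}. The same decomposition of functions gives (b), and hence connectedness. The covering extends to the refinement of $G_1$, which gives (a). The assertion about simple graphs is clear from the construction.
\end{proof}

\begin{definition}
Let $T_r$ be the ball of radius $r$ around a vertex $o$ of $\T$. The \emph{level} of a vertex is its distance to $o$, and the $\Delta$ components of $T_r-o$ are the \emph{branches}. For an integer $a$ with $1\leq a\leq\min(c,\Delta)$, let $B_a$ be obtained from $a$ copies of $T_r$ by identifying corresponding vertices of level $r$. Give these vertices weight $a/c$, and all others weight $1$.

Put $B_{a,1}=B_a$. For $k\geq2$ and $a<\Delta$, let $B_{a,k}$ consist of $k$ copies of $B_a$, connected into a chain by $k-1$ disjoint edges between vertices of level $r$.
\end{definition}

\begin{lemma}\label{model}
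The graph $B_{a,k}$ has degrees at most $\Delta$, mass $kaM$, and a finite harmonic morphism of degree $a$ to a tree. Moreover, $\lambda_k(B_{a,k},\mu)=\lambda$.
\end{lemma}

\begin{proof}
The degrees and the mass are read off from the definition. The projection $B_a\to T_r$, with all indices $1$, is harmonic of degree $a$. It extends to the chain if the connecting edges are given index $a$.

Consider $Q$ on the functions on $\V(B_a)$. The symmetric group permuting the $a$ copies splits this space, orthogonally for $Q$, into the invariant functions and the functions that sum to zero over each orbit. A function of the second kind vanishes at level $r$, so it amounts to $a$ finitely supported functions on $\T$. Since $\lambda\leq\Delta-2\sqrt b$, we have $Q_\T\geq0$, and hence $Q\geq0$ on this summand.

Let $h$ take the value $x_j$ at level $j$. By \eqref{sig}, $Lh=\lambda\mu h$ at all positive levels; at level $r$ this reads $a\sigma_r=\lambda a/c$. By Lemma \ref{ground}, $Q\geq0$ on the invariant functions that vanish at level $0$. Altogether, $Q\geq0$ on a subspace of codimension one. The connecting edges only increase $Q$, so on $B_{a,k}$ we have $Q\geq0$ on a subspace of codimension $k$. Hence $\lambda_k\geq\lambda$.

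For the reverse inequality, note that at least $k\Delta-2(k-1)\geq k+1$ branches contain no endpoint of a connecting edge. Restrict $h$ to the preimage of such a branch and extend it by zero. The resulting functions have $Q=0$, and their supports in $\V(B_{a,k})$ are disjoint and mutually non-adjacent. So $Q$ vanishes on a space of dimension $k+1$, and $\lambda_k\leq\lambda$.
\end{proof}

When $c$ is not one of $1,\dots,\Delta$, we imitate the weight $1/c$ by keeping only some of the vertices of level $r$.

\begin{lemma}\label{round}
If $\lambda<1$, there is an unweighted tree $B$ with degrees at most $\Delta$, $\lambda_B\geq\lambda$ and $|B|>M-4\Delta$.
\end{lemma}

\begin{proof}
Recall that $r\geq2$. We choose $B$ between $T_{r-1}$ and $T_r$, and write $x$ for the function with value $x_j$ at level $j$. By Lemma \ref{ground}, $\lambda_B\geq\lambda$ follows once we have a function $h$ that vanishes at $o$ and satisfies $Lh\geq\lambda h>0$ elsewhere. Put $\ell=\lfloor b^{r-1}/c\rfloor-3$. If $\ell\leq0$, then $B=T_{r-1}$ and $h=x$ will do, by \eqref{sig}.

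Assume that $\ell>0$, and keep $\ell$ vertices of level $r$ in each branch. Then $|B|>M-4\Delta$. Distribute them by dividing the number assigned to a vertex as evenly as possible among its $b$ children in $T_r$. For a vertex $w$ of $B$ of level $j\geq1$, let $B(w)$ consist of $w$ and its descendants, let $n_w=|B(w)|$, and let $\ell_w$ be the number of vertices of level $r$ in $B(w)$. Put $\epsilon_w=\ell_w-\ell b^{1-j}$. The even distribution ensures that $|\epsilon_w|\leq1$, with $\epsilon_w=0$ at level $1$, and that $n_y\leq n_w/2$ whenever $y$ is a child of $w$.

We claim that
\begin{equation}\label{disc}
\sum_{y\in B(w),\,y\neq w}n_y\epsilon_y\leq2n_w .
\end{equation}
At a level $i<r$ we have $n_y=\nu_i+\epsilon_y$, where $\nu_i=1+b+\dots+b^{r-1-i}+\ell b^{1-i}$. If $j<i<r$, the numbers $\epsilon_y$ for $y\in B(w)$ of level $i$ add up to $\epsilon_w$. So this level contributes at most $\nu_i$ plus its number of vertices in $B(w)$. Level $r$ contributes at most its number of vertices in $B(w)$. Finally, $\nu_{i-1}=1+b\nu_i$ shows that $\sum_{j<i<r}\nu_i$ is either empty or at most $\nu_j-1\leq n_w$. This proves \eqref{disc}.

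For a vertex $v$ of level $m$, let $o,w_1,\dots,w_m=v$ be the path leading to it, and define
\[
Pf(v)=\sum_{j=1}^m\ \sum_{y\in B(w_j)}f(y).
\]
Then $Pf(o)=0$, and $LPf=f$ away from $o$. Put $z=\lambda Px$. Comparison with \eqref{flux} gives, for $v\neq o$,
\[
z(v)-x(v)=\lambda\sum_{j=1}^m\Bigl(\ell_{w_j}-\frac{b^{r-j}}c\Bigr)\leq\lambda\Bigl(-3+\sum_{j=2}^m\epsilon_{w_j}\Bigr).
\]
Sum this over $v\in B(w)$, where $w$ has level $j$. By \eqref{disc},
\[
\sum_{v\in B(w)}\bigl(z(v)-x(v)\bigr)\leq\lambda n_w\bigl(-3+(j-1)+2\bigr)=\lambda n_w(j-2).
\]
Since $n_{w_j}\leq2^{1-j}n_{w_1}$, it follows that
\[
P(z-x)(v)\leq\lambda n_{w_1}\Bigl(-1+\sum_{j\geq3}(j-2)2^{1-j}\Bigr)=0 .
\]
So $h=\lambda Pz$ satisfies $h\leq\lambda Px=z$. Away from $o$ we get $Lh=\lambda z\geq\lambda h>0$, as required.
\end{proof}

\begin{theorem}[= Theorem \ref{B}]\label{sharp}
Let $\Delta\geq3$ and $0<\lambda\leq\Delta-2\sqrt{\Delta-1}$.
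\begin{enumerate}
\item[\textup{(i)}] For every $k\geq1$, infinitely many weighted $\Delta$-regular graphs satisfy $\lambda_k(G,\mu)=\lambda$ and $\sgon(G)=\mu(G)/(kM)$.
\item[\textup{(ii)}] There is an unweighted graph of degree at most $\Delta$ with $\lambda_G=\lambda$ and $\sgon(G)=|G|/M$ if and only if $c\in\{1,\dots,\Delta\}$. In that case there are infinitely many that are simple and $\Delta$-regular.
\item[\textup{(iii)}] If $\lambda<1$, infinitely many unweighted $\Delta$-regular graphs satisfy $\lambda_G\geq\lambda$ and $|G|/\sgon(G)>M-4\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{cover} to $B_{a,k}$. By Lemma \ref{model}, the resulting graphs have $\lambda_k=\lambda$, mass $NdkaM$ and stable gonality at most $Nda$. Theorem \ref{main} shows that the stable gonality is exactly $Nda$. Taking $a=1$ and $N=2$ proves (i).

If $c\in\{1,\dots,\Delta\}$, take $k=1$ and $a=c$, so that all weights equal $1$. The graph $B_c$ is simple and its degrees are $\Delta$ and $c$. So $N=\Delta-c+1$ produces simple graphs. Conversely, suppose that $\lambda_G=\lambda$ and $\sgon(G)=|G|/M$. The set $S$ from Corollary \ref{dirichlet} then gives equality in Proposition \ref{mass}, so $c\in\{1,\dots,\Delta\}$. This proves (ii).

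For (iii), apply Lemma \ref{cover}, with $a=1$ and $N=2$, to the tree from Lemma \ref{round}.
\end{proof}

\begin{remark}
Every pair of integers $r\geq1$ and $1\leq c\leq\Delta$ arises from some $\lambda>0$. Indeed, for fixed $r$ and $c$, the equations $\sigma_j-b\sigma_{j+1}=\lambda x_j$ for $j<r$ and $c\sigma_r=\lambda x_r$, with $x_0=0$, form a tridiagonal Dirichlet eigenvalue problem. By Perron--Frobenius, its least eigenvalue $\lambda>0$ has a positive eigenvector. This vector is increasing, so \eqref{rec} and \eqref{defM} return the given $r$ and $c$. By Lemma \ref{Mprop}, $\lambda\to0$ as $r\to\infty$. Hence the values of $\lambda$ in (ii) accumulate at $0$. If $c<\Delta$, the graphs $B_{c,k}$ also give unweighted examples in (i) at these values, for every $k$.
\end{remark}

\section{Discussion of the bound}\label{discussion}

\begin{corollary}[= Corollary \ref{C}]\label{ram}
A cubic Ramanujan graph has $\sgon(G)\geq|G|/14$, and a $4$-regular one has $\sgon(G)\geq|G|/8$. For every $d\geq1$, equality holds for a simple bipartite Ramanujan graph on $42d$ and $32d$ vertices, respectively.
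\end{corollary}

\begin{proof}
A Ramanujan graph has $\lambda_G\geq\Delta-2\sqrt b$, so the inequalities follow from Theorem \ref{main} and Example \ref{values}. In both cases $c=\Delta$. Thus $B_\Delta$ is simple, bipartite, unweighted and $\Delta$-regular, with $\Delta M=42$ or $32$ vertices. Lemma \ref{cover} with $N=1$ gives a $d$-sheeted covering $G$ with $\sgon(G)\leq\Delta d$ and $\lambda_G=\Delta-2\sqrt b$. Since $G$ is bipartite, its adjacency spectrum is symmetric, so $G$ is Ramanujan.
\end{proof}

\begin{remark}
Using isoperimetric estimates, Dutta and Jensen \cite{DJ} showed that a \emph{random} cubic graph on $n$ vertices has divisorial gonality at least $0.072n$ with high probability. Our cubic examples map to a tree with degree $n/14<0.072n$, without refinement and with all indices $1$. So their constant is not valid for all large cubic Ramanujan graphs.
\end{remark}

The treewidth inequality in \eqref{gima} improves in the same way.

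\begin{proposition}
Under the hypotheses of Theorem \ref{main}, $\tw(G)\geq\mu(G)/(kM)-1$.
\end{proposition}

\begin{proof}
Fix a tree decomposition with bags of size at most $\tw(G)+1$. Consider the connected vertex sets $X$ that support a function on $\V(G)$ with $Q<0$. The nodes whose bags meet such an $X$ form a subtree. If two of these subtrees are disjoint, the corresponding sets are disjoint and non-adjacent, so their functions are orthogonal for $Q$. By \eqref{index}, no $k+1$ of the subtrees are pairwise disjoint. Hence some $k$ nodes meet all of them. Let $S$ be the union of their bags. Then $Q\geq0$ on the functions supported on any one component of $G-S$, and therefore on all functions vanishing on $S$. Now apply Proposition \ref{mass}.
\end{proof}

\begin{example}\label{triangle}
Here the term $-1$ cannot be dropped. Let $H_t$ be a triangle in which each edge is replaced by $t\geq2$ paths of length two. It has $3t+3$ vertices, maximal degree $2t$ and treewidth $2$. Its Laplace eigenvalues are $0$, $2$, $2t+2$ and the two roots of $(2t-\lambda)(2-\lambda)=t$. So as $t\to\infty$, the gap $\lambda_{H_t}$ tends to $3/2$, and $|H_t|/M_{2t}(\lambda_{H_t})$ tends to $9/4$. For large $t$, Theorem \ref{main} thus gives $\gamma(H_t)\geq3$, which no lower bound on treewidth can detect.
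\end{example}

\section{The gonality of Drinfeld modular curves: proof of Theorem \ref{D}}

\begin{se}\label{facts}
Keep the notation $K$, $A$, $Y$, $\delta$ of the introduction. Put $\Delta=q^\delta+1$ and $\lambda=\Delta-2q^{\delta/2}$, and identify $\T$ with the Bruhat--Tits tree of $\PGL_2(K_\infty)$. For a congruence subgroup $\Gamma$ with image $\overline\Gamma$ in $\PGL_2(K)$, the infinite graph $\Gamma\backslash\T$ carries the weight $\mu(v)=1/|\overline\Gamma_v|$, where $\overline\Gamma_v$ is the stabilizer of a lift of $v$. Let $\vol(\Gamma)$ be the total mass. We use the following known facts. In (b), (c) and (d), $\Gamma$ is a principal congruence subgroup of proper level.
\begin{enumerate}
\item[(a)] $\vol(\Gamma)=2\zeta_K(-1)\,\iota(\Gamma)$. Indeed, the volume is proportional to the index. The vertices of $\GL(Y)\backslash\T$ of each of the two parities correspond to the rank two vector bundles $E$ with a fixed determinant \cite[II.2]{Serre}, and $\sum_E1/|\mathrm{Aut}\,E|=\zeta_K(-1)/(q-1)$ by Siegel's mass formula \cite{HN}.
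\item[(b)] $\Gamma\backslash\T$ is obtained from the dual graph of a semistable model of $X_\Gamma$ at $\infty$ by attaching finitely many half-lines, one for each cusp \cite[(2.7)]{GR}.
\item[(c)] On the orthogonal complement of the constants in $L^2(\Gamma\backslash\T,\mu)$, the adjacency operator of $\T$ has spectrum bounded above by $2q^{\delta/2}$. This follows from Drinfeld's theorem \cite{Drinfeld} and the theory of Eisenstein series; see \cite{Morgenstern} and \cite[\S8]{CKK}. Equivalently, if $f\in L^2$ has mean value $\bar f$, then
\[
\sum_{e=vw}\frac{(f(v)-f(w))^2}{|\overline\Gamma_e|}\geq\lambda\sum_v\mu(v)\bigl(f(v)-\bar f\bigr)^2 .
\]
\item[(d)] The Euler characteristic $\frac12(1-q^\delta)\vol(\Gamma)$ equals $1-g(X_\Gamma)$ minus the number of cusps; see \cite[II.2.9]{Serre} and \cite[\S8]{CKK}.
\end{enumerate}
\end{se}

\begin{theorem}[= Theorem \ref{D}]\label{drin}
With $M=M_{q^\delta+1}(q^\delta+1-2q^{\delta/2})$, every congruence subgroup $\Gamma$ of $\GL(Y)$ satisfies
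\[
\gon_{\overline K}(X_\Gamma)\geq\frac{2\zeta_K(-1)}{M}\,\iota(\Gamma)\geq\frac{2}{(q^\delta-1)M}\,\bigl(g(X_\Gamma)-1\bigr).
\]
\end{theorem}

\begin{proof}
As in \cite{CKK}, we first pass to a principal congruence subgroup $\Gamma'\subseteq\Gamma$ of proper level. The map $X_{\Gamma'}\to X_\Gamma$ is separable of degree $n=\iota(\Gamma')/\iota(\Gamma)$. So $\gon(X_{\Gamma'})\leq n\gon(X_\Gamma)$ and $g(X_{\Gamma'})-1\geq n(g(X_\Gamma)-1)$. Both inequalities for $\Gamma$ thus follow from those for $\Gamma'$, and we may assume that $\Gamma=\Gamma'$. The second one then follows from (a) and (d).

Let $G$ be a finite graph obtained from $\Gamma\backslash\T$ by truncating each half-line, with the restricted weight $\mu$. Its degrees are at most $\Delta$. By (b) and \ref{gamma}, $\gon_{\overline K}(X_\Gamma)\geq\gamma(G)$. Let $f$ be a function on $\V(G)$ with $\sum_v\mu(v)f(v)=0$, and extend it by a constant along each deleted tail. The extension is bounded, hence square integrable, and (c) gives
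\[
\En(f)\geq\lambda\sum_{v\in\V(G)}\mu(v)\bigl(f(v)-\bar f\bigr)^2\geq\lambda\sum_{v\in\V(G)}\mu(v)f(v)^2 .
\]
So $\lambda_1(G,\mu)\geq\lambda$, and $\gamma(G)\geq\mu(G)/M$ by Theorem \ref{main}. As the points of truncation move out along the half-lines, $\mu(G)$ tends to $\vol(\Gamma)$. Now use (a).
\end{proof}

\begin{example}
Let $A=\F_q[T]$, so that $\zeta_K(-1)=1/((q-1)(q^2-1))$. For $q=2,3,4$ we have $M=14,8,6$, which gives the constants stated in the introduction. For every $q$, Lemma \ref{Mprop} gives $M\leq1+(q+1)/(\sqrt q-1)^2$, and hence
\[
\gon_{\overline K}(X_\Gamma)\geq\frac{\iota(\Gamma)}{(q+1)(q^{1/2}+1)(q^{3/2}+1)} .
\]
On the other hand, the principal congruence subgroup $\Gamma(T)$ has $\iota(\Gamma(T))=q^3-q$, and its modular curve has genus zero. So $\gon_{\overline K}(X_\Gamma)\leq\iota(\Gamma)/(q^3-q)$ whenever $\Gamma\subseteq\Gamma(T)$. For all congruence subgroups of $\Gamma(T)$, we conclude that
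\[
\gon_{\overline K}(X_\Gamma)=\bigl(1+O(q^{-1/2})\bigr)\,\frac{\iota(\Gamma)}{q^3},
\]
with an absolute implied constant.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} O.~Amini and J.~Kool, \emph{A spectral lower bound for the divisorial gonality of metric graphs}, Int. Math. Res. Not. IMRN (2016), no.~8, 2423--2450.

\bibitem{Baker} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem{BEMPT} S.~Bezrukov, R.~Els\"asser, B.~Monien, R.~Preis and J.-P.~Tillich, \emph{New spectral lower bounds on the bisection width of graphs}, Theoret. Comput. Sci. \textbf{320} (2004), 155--174.

\bibitem{CS} L.~S.~Chandran and C.~R.~Subramanian, \emph{A spectral lower bound for the treewidth of a graph and its consequences}, Inform. Process. Lett. \textbf{87} (2003), 195--200.

\bibitem{CKNV} S.~M.~Cioab\u{a}, J.~H.~Koolen, H.~Nozaki and J.~R.~Vermette, \emph{Maximizing the order of a regular graph of given valency and second eigenvalue}, SIAM J. Discrete Math. \textbf{30} (2016), 1509--1525.

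\bibitem{CKK} G.~Cornelissen, F.~Kato and J.~Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. \textbf{361} (2015), 211--258.

\bibitem{DG} J.~van Dobben de Bruyn and D.~Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, Algebr. Comb. \textbf{3} (2020), 941--953.

\bibitem{Drinfeld} V.~G.~Drinfeld, \emph{Proof of the Petersson conjecture for $\GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. \textbf{22} (1988), 28--43.

\bibitem{DJ} N.~Dutta and D.~Jensen, \emph{Gonality of expander graphs}, Discrete Math. \textbf{341} (2018), 2535--2543.

\bibitem{GR} E.-U.~Gekeler and M.~Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. \textbf{476} (1996), 27--93.

\bibitem{GHNOO} T.~Gima, T.~Hanaka, K.~Noro, H.~Ono and Y.~Otachi, \emph{An improved spectral lower bound of treewidth}, arXiv:2404.08520 (2024).

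\bibitem{HMY} C.~Haase, G.~Musiker and J.~Yu, \emph{Linear systems on tropical curves}, Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem{HPS} C.~Hall, D.~Puder and W.~F.~Sawin, \emph{Ramanujan coverings of graphs}, Adv. Math. \textbf{323} (2018), 367--410.

\bibitem{HN} G.~Harder and M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{Kol} T.~Kolokolnikov, \emph{Maximizing algebraic connectivity for certain families of graphs}, Linear Algebra Appl. \textbf{471} (2015), 122--140.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. (2) \textbf{182} (2015), 307--325.

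\bibitem{Morgenstern} M.~Morgenstern, \emph{Ramanujan diagrams}, SIAM J. Discrete Math. \textbf{7} (1994), 560--570.

\bibitem{Nilli} A.~Nilli, \emph{On the second eigenvalue of a graph}, Discrete Math. \textbf{91} (1991), 207--210.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer Monographs in Mathematics, Springer-Verlag, Berlin, 2003.

\bibitem{YY} P.~C.~Yang and S.-T.~Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
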